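\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,esint}
\allowdisplaybreaks

\title[The exact range for Hermite pseudo-multipliers]{The exact range of boundedness for pseudo-multipliers on Hermite Besov and Hermite Triebel--Lizorkin spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sz}{\mathscr{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\RM}{\mathcal{R}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\La}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\diff}{\triangle}
\newcommand{\ip}[1]{\langle #1\rangle}
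\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine all parameters for which the Hermite pseudo-multipliers with symbols in the H\"ormander-type classes $\SM^{m,K,N}_{1,\delta}$ of Ly and Naibo are bounded on Hermite Besov and Hermite Triebel--Lizorkin spaces. Our conditions on the number $K$ of differences, the number $N$ of derivatives and the indices of the space are necessary and sufficient, endpoints included, in every dimension and for all $0\le\delta\le1$. In particular, if $\delta<1$, one derivative and one difference give boundedness on $L^2$, and one derivative and $\lfloor n/2\rfloor+1$ differences give boundedness on $L^p$ for all $1<p<\infty$.
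\end{abstract}

\maketitle

\section{Introduction}

This article concerns the regularity that a symbol must have for the corresponding pseudo-multiplier of the Hermite operator
$$\LL=-\Delta+|x|^2,\qquad x\in\RR^n,\ n\ge1,$$
to be bounded. Let $\PP_k$ be the projection onto the eigenspace of $\LL$ with eigenvalue $\lambda_k=2k+n$. The pseudo-multiplier with symbol $\sigma:\RR^n\times\NN_0\to\mathbb C$ is
$$T_\sigma f(x)=\sum_{k\ge0}\sigma(x,\lambda_k)\PP_kf(x).$$
We consider symbols such that
\begin{equation}\label{eq:symbol}
|\partial_x^\nu\diff_k^\kappa\sigma(x,k)|\lesssim g(x,k)(1+\sqrt k)^{m-2\kappa+\delta|\nu|},\qquad |\nu|\le N,\quad 0\le\kappa\le K.
\end{equation}
Here $\diff$ is the forward difference, $K,N\in\NN$, $0\le\delta\le1$, and $g$ permits some growth for large $|x|$ (Definition~\ref{def:class}).

Let $A^{p,q}_\alpha$ stand for the Hermite Besov space $B^{p,q}_\alpha(\LL)$ or the Hermite Triebel--Lizorkin space $F^{p,q}_\alpha(\LL)$, and let $n_{p,q}$ be $n/\min\{1,p\}$ or $n/\min\{1,p,q\}$, respectively. Ly and Naibo \cite[Theorems 4.5 and 4.6(b)]{LN} used molecular decompositions to show that \eqref{eq:symbol} makes $T_\sigma:A^{p,q}_{\alpha+m}\to A^{p,q}_\alpha$ bounded if
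$$n_{p,q}-n<\alpha<N,\qquad K>n_{p,q},$$
and also if $\delta<1$ and, for some $M\in\NN_0$,
$$n_{p,q}-n-M-1<\alpha<N,\qquad K>\max\{n_{p,q},n+M\},\qquad N\ge2\Big\lceil\frac{n+M+1}{2(1-\delta)}\Big\rceil.$$

We replace these hypotheses by necessary and sufficient ones (Theorems~\ref{th:one} and~\ref{th:less}). Put $\gamma_t=n(\frac1t-\frac12)$. For $\delta=1$, the range of $\alpha$ above is optimal, and the exact condition on $K$ is
$$K>\max\{\gamma_t+\tfrac12,\,-\gamma_t\}\quad\text{for }t=p,\text{ and also for }t=q\text{ if }A=F.$$
For $\delta<1$, the exact conditions on $K$ are
$$K\ge\gamma_p+\frac{1+\delta}4,\qquad K>-\gamma_p,\qquad\text{and}\quad K>|\gamma_q|\ \text{ if }A=F.$$
The admissible values of $\alpha$ then form the interval with endpoints
$$\max\Big\{0,\ \frac np-n,\ \gamma_p+\frac12-K\Big\}-(1-\delta)N\qquad\text{and}\qquad N,$$
and we decide in all cases whether each endpoint is included.

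The term $\frac{1+\delta}4$ reflects the discreteness of the spectrum. At frequency $2^j$, an arbitrary sequence of size $4^{-jK}$ satisfies the conditions on the differences. The dependence on $x$ allows one to align the phases of $2^{j(1+\delta)}$ neighbouring eigenfunctions, and this costs a factor $4^{j(1+\delta)/4}$.

Hermite pseudo-multipliers were introduced by Epperson \cite{E}. His results, and the main results of Bagchi and Thangavelu \cite{BT}, assume boundedness on $L^2$. Conditions of Sobolev type were given in \cite{CR}, and a Calder\'on--Vaillancourt theorem for smooth symbols in \cite{BG}; see \cite{BBSV} for recent work on Schr\"odinger operators. For $\delta<1$, the result of \cite{LN} gives boundedness on $L^p$, $1<p<\infty$, with $K=n+1$ and $N=2\lceil\frac{n+1}{2(1-\delta)}\rceil$. Ly \cite{Ly} asked whether these numbers can be reduced. He proved boundedness on $L^2$ with $K=\lfloor n/2\rfloor+1$ and $N=\lfloor\frac{2n}{1-\delta}\rfloor+1$, for more general symbols that depend on a multi-index. For the symbols \eqref{eq:symbol}, Corollary~\ref{cor:Lp} settles the question for each $p$. One derivative always suffices, one difference suffices on $L^2$, and all $1<p<\infty$ are covered by $\lfloor n/2\rfloor+1$ differences, as in Thangavelu's multiplier theorem \cite{T}. For related Euclidean results we refer to Marschall \cite{M} on symbols of limited smoothness and to Park \cite{P} on operators of type $(1,1)$.

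Instead of molecules we use finite propagation speed together with spectral projection bounds, a familiar method for spectral multipliers. Our main additional tool is an almost orthogonality estimate that needs only one derivative of the symbol (Lemma~\ref{lem:AO}). As in \cite{LN}, $K$ and $N$ are integers. We do not consider fractional orders, nor the subclass with additional cancellation treated in \cite[Theorem 4.6(a)]{LN}.

Section~\ref{sec:prelim} collects background material, and Section~\ref{sec:local} contains the estimates at a single scale. In Section~\ref{sec:main} we state the main theorems and prove sufficiency. Section~\ref{sec:ex} gives the examples that prove necessity, and the consequences for Lebesgue and Hardy spaces. Two technical lemmas are proved in the appendices.

\medskip
\textbf{Notation:} For $0<t\le\infty$ we set
$$\gamma_t=n\Big(\frac1t-\frac12\Big),\qquad\tau_t=n\Big(\frac1t-1\Big)_+.$$
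We also set $\eta=(1-\delta)N$ and $\La_j=2^{-j}\sqrt\LL$. A \emph{monomial of degree $d$} is an operator $D=x^\nu\partial^{\nu'}$ with $|\nu|+|\nu'|=d$. The dyadic cubes of side $2^{-j}$ form the family $\DD_j$. We use the annuli $Z_0=\{|x|<1\}$ and $Z_e=\{2^{e-1}\le|x|<2^e\}$, $e\ge1$. The letter $\ve$ denotes a positive constant that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{Estimates for Hermite expansions}
Let $h_\xi$, $\xi\in\NN_0^n$, be the Hermite functions. There is $\vartheta>0$ such that, for $M\ge1$,
\begin{equation}\label{eq:Q}
\sum_{k\le M}\PP_k(x,x)\lesssim M^{n/2},\qquad\sum_{k\le M}\PP_k(x,x)\lesssim\ee^{-2\vartheta|x|^2}\quad\text{if }|x|^2\ge4M+2;
\end{equation}
see \cite{PX} and \cite[(2.1)]{LN}. With $L$ as large as we wish, put
$$\omega_j(x,y)=2^{jn}(1+2^j|x-y|)^{-L}(1+2^{-j}|x|)^{-L},\qquad\Omega_jg(x)=\int\omega_j(x,y)|g(y)|\,dy.$$
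If $\psi\in C_c^\infty((0,\infty))$ and $D$ is a monomial of degree $d$ in either variable, then by \cite[Lemma A.1 and Remark A.3]{LN}
\begin{equation}\label{eq:kernel}
|D\psi(\La_j)(x,y)|\lesssim2^{jd}\omega_j(x,y),\qquad j\ge0.
\end{equation}
The kernel of $\cos(z\sqrt\LL)$ is supported in $|x-y|\le|z|$; see \cite{Si}. Finally,
\begin{align}
\|\PP_kf\|_{2n/(n-2)}&\lesssim\|f\|_2,&&n\ge3,\label{eq:KT}\\
\|(1+|x|/\rho)^{-1}\PP_kf\|_2^2&\lesssim\rho\lambda_k^{-1/2}\|f\|_2^2,&&\rho\ge1.\label{eq:smoothing}
\end{align}
For \eqref{eq:KT} see \cite{KT}. Estimate \eqref{eq:smoothing} is a known form of local smoothing (compare \cite{BR}). To prove it, sort the $\xi$ with $|\xi|=k$ according to a largest coordinate. If this is $\xi_1\ge k/n$, bound the weight by $(1+|x_1|/\rho)^{-1}$, which keeps the $h_\xi$ orthogonal. Then use $h_{\xi_1}(x_1)^2\lesssim\xi_1^{-1/2}$ where $x_1^2\le\xi_1$ (see \cite{T}), and the size of the weight elsewhere.

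\subsection{Hermite Besov and Hermite Triebel--Lizorkin spaces}
Fix $0\le\vp\in C_c^\infty((\frac12,2))$ with $\sum_{j\in\mathbb Z}\vp(2^{-j}s)=1$ for $s>0$. Note that $\vp(1)=1$. Let $\alpha\in\RR$ and $0<p,q\le\infty$, with $p<\infty$ if $A=F$. Put $X=\ell^q(L^p)$ if $A=B$ and $X=L^p(\ell^q)$ if $A=F$. Then
$$\|f\|_{A^{p,q}_\alpha}=\big\|\{2^{j\alpha}\vp(\La_j)f\}_{j\ge0}\big\|_X.$$
These quasi-Banach spaces do not depend on $\vp$, embed in $\sz'$ and have the Fatou property, and $F^{p,2}_0=L^p$ for $1<p<\infty$; see \cite{LN,PX}.

Fix $0<r<\min\{1,p\}$, with $r<q$ if $A=F$. Let $\MM_rg=(\MM|g|^r)^{1/r}$, where $\MM$ is the Hardy--Littlewood operator. For $x\in P\in\DD_j$ define
$$[g]_j(x)=\sup_P|g|,\quad\ip g_j(x)=\Big(\fint_P|g|^r\Big)^{1/r},\quad\RM_jg(x)=\Big(\int\frac{2^{jn}|g(y)|^r\,dy}{(1+2^j|x-y|)^{n+1}}\Big)^{1/r}.$$
Both $\MM_rg$ and $\MM_r\ip g_j$ dominate $\RM_jg$, and $\MM_r$ is bounded on $X$ by the Fefferman--Stein inequality. We call $V\ge0$ \emph{$j$-tempered} if $V(y)\lesssim(1+2^j|x-y|)^{(n+1)/r}V(x)$; an example is $\RM_jg$. We say that $v$ has \emph{frequency $2^j$} if $\PP_kv=0$ unless $\lambda_k\sim4^j$. The next lemma is a version of Peetre's inequality.

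\begin{Lemma}\label{lem:Peetre}
If $v$ has frequency $2^j$, $\psi\in C_c^\infty((0,\infty))$, $D$ has degree $d$ and $L'>0$, then
$$|D\psi(\La_j)v(x)|^r\lesssim2^{jdr}\int2^{jn}(1+2^j|x-y|)^{-L'}|v(y)|^r\,dy.$$
\end{Lemma}
\begin{proof}
Let $I$ be the integral and $v^+(x)=\sup_y|v(y)|(1+2^j|x-y|)^{-L'/r}<\infty$. Writing $v=\wt\psi(\La_j)v$ for a suitable $\wt\psi$ and using \eqref{eq:kernel}, we get $v^+(x)\lesssim v^+(x)^{1-r}I$. Also $|D\psi(\La_j)v|\lesssim2^{jd}v^+$ by \eqref{eq:kernel}.
\end{proof}

It follows that, for every such $\psi$,
\begin{equation}\label{eq:Peetre}
\big\|\{2^{j\alpha}[\psi(\La_j)f]_j\}\big\|_X\lesssim\|f\|_{A^{p,q}_\alpha}.
\end{equation}
In particular, $\LL^{m/2}:A^{p,q}_{\alpha+m}\to A^{p,q}_\alpha$ is an isomorphism.

Let $g_j\ge0$ be constant on the cubes of $\DD_j$. If $E$ is a union of such cubes, then
\begin{equation}\label{eq:Nik}
\|g_j\|_{L^{t_2}(E)}\le2^{jn(1/t_1-1/t_2)}\|g_j\|_{L^{t_1}(E)},\qquad t_1\le t_2.
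\end{equation}
Using this on cubes of side about $2^{e-i}$, $e\ge0$, around a given point, we obtain
\begin{equation}\label{eq:OmegaV}
\Omega_iV\lesssim2^{(j-i)\tau_r}\MM_rV\qquad\text{if $i\le j$ and $V$ is $j$-tempered.}
\end{equation}
We also need a local form of Jawerth's embedding: for $p<t<\infty$ and $P\in\DD_i$,
\begin{equation}\label{eq:Jaw}
\sum_{j\ge i}\big(2^{-jn(1/p-1/t)}\|g_j\|_{L^t(P)}\big)^p\lesssim\big\|\sup_jg_j\big\|_{L^p(P)}^p.
\end{equation}
Following \cite{V}, let $g^\downarrow$ be the decreasing rearrangement of $\Ind_P\sup_jg_j$. Then $\|g_j\|_{L^t(P)}^t\lesssim\sum_{e\le j}2^{-en}g^\downarrow(2^{-en-1})^t$. Raising this to the power $p/t$ and summing in $j$ gives \eqref{eq:Jaw}.

\section{Local estimates in the Hermite setting}\label{sec:local}

In this section we estimate operators that act at distance $2^{\ell-j}$, where $j\ge0$ and $\ell\ge1$. Let $\WW_\ell$ be the set of even functions $b$ on $\RR$ such that
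$$\operatorname{supp}\widehat b\subset[-2^\ell,2^\ell],\qquad|b(s)|+2^{-\ell}|b'(s)|\le(1+|s|)^{-n-2},$$
and put $W_{j,\ell}f=\sup_{b\in\WW_\ell}|b(\La_j)f|$. By finite propagation speed,
\begin{equation}\label{eq:fps}
b(\La_j)f=b(\La_j)(\Ind_{3Q}f)\quad\text{on }Q,\qquad Q\in\DD_{j-\ell},\ b\in\WW_\ell.
\end{equation}
For given $j$ and $\ell$, we say that an operator $S$ has \emph{local bound $\mathsf C$ in $L^t$} if
$$\|Sf\|_{L^t(Q)}\lesssim\mathsf C\,\|[f]_j\|_{L^t(3Q)}\qquad\forall Q\in\DD_{j-\ell}.$$

Set $\mu(t)=\gamma_t+\frac12$ for $t\le2$. For $t\ge2$, let $\mu$ be the piecewise affine function of $1/t$ that interpolates the values $\mu(2)=\frac12$, $\mu(\infty)=\frac n2$ and, if $n\ge3$, $\mu(\frac{2n}{n-2})=1$. For $t\ge2$ we have either $\mu(t)=-\gamma_t$ or $-\gamma_t\le\mu(t)<1$. Hence, for all $t$ and all $K\in\NN$,
\begin{equation}\label{eq:mu}
K>\mu(t)\iff K>\max\{\gamma_t+\tfrac12,-\gamma_t\}.
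\end{equation}

\begin{Lemma}[Maximal estimates]\label{lem:W}
For $0<t\le\infty$, $W_{j,\ell}$ has local bound $2^{\ell\mu(t)}(1+2^{\ell-2j})^{1/2}$ in $L^t$. If $f$ has frequency $2^j$ and $i\ge0$, then
\begin{equation}\label{eq:Wsmooth}
\|(1+2^{-i}|x|)^{-1}W_{j,\ell}f\|_2\lesssim2^{(i+j)/2}(1+2^{\ell-2j})^{1/2}\|f\|_2.
\end{equation}
\end{Lemma}
\begin{proof}
Divide $[0,\infty)$ into intervals $I=[s_I,s_I+2^{-\ell})$. We have
\begin{equation}\label{eq:BV}
(b\Ind_I)(\La_j)f=b(s_I)\Ind_I(\La_j)f+\int_Ib'(s)\Ind_{I\cap(s,\infty)}(\La_j)f\,ds.
\end{equation}
Thus, if $Y$ is a normed Lebesgue space, possibly weighted, and $I'$ runs over subintervals,
$$\|W_{j,\ell}f\|_Y\lesssim\sum_I(1+s_I)^{-n-2}\sup_{I'\subset I}\|\Ind_{I'}(\La_j)f\|_Y.$$
The Cauchy--Schwarz inequality gives $\|W_{j,\ell}f\|_2\lesssim2^{\ell/2}\|f\|_2$. The local bound for $t\le2$ follows from this, H\"older's inequality on $Q$, \eqref{eq:fps} and \eqref{eq:Nik}.

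Each $I$ contains $O(1+4^j2^{-\ell}(1+s_I))$ distinct eigenvalues of $\La_j$. So if $\|\PP_kf\|_Y\le\mathsf C\|\PP_kf\|_2$ for all $k$, two applications of the Cauchy--Schwarz inequality give
$$\|W_{j,\ell}f\|_Y\lesssim\mathsf C(2^\ell+4^j)^{1/2}\|f\|_2.$$
With \eqref{eq:smoothing}, this is \eqref{eq:Wsmooth}. With \eqref{eq:KT}, \eqref{eq:fps} and H\"older's inequality on $3Q$, it gives the local bound for $t=\frac{2n}{n-2}$. The case $t=\infty$ follows in the same way from $\|W_{j,\ell}f\|_\infty\lesssim2^{jn/2}\|f\|_2$, a consequence of \eqref{eq:Q}. These bounds for $t\ge2$ hold with $|f|$ in place of $[f]_j$, so we may linearize the supremum and interpolate.
\end{proof}

Some regularity in $x$ removes part of the loss $2^{\ell/2}$.

\begin{Lemma}[Almost orthogonality]\label{lem:AO}
Suppose that $a(x,\cdot)$ and the components of $2^{-j\delta}\nabla_xa(x,\cdot)$ belong to $\WW_\ell$ for all $x$. Then
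$$\|a(x,\La_j)\|_{L^2\to L^2}\lesssim\Theta:=(1+2^{\ell-(1-\delta)j})^{1/2},$$
and $a(x,\La_j)$ has local bound $2^{\ell\gamma_t}\Theta$ in $L^t$ for $t\le2$.
\end{Lemma}
\begin{proof}
Let $w=\max\{2^{j\delta},2^{j-\ell}\}$. For $e\in\NN$ put $\rho_e=ew$, $f_e=\Ind_{[\rho_e-w,\rho_e)}(\sqrt\LL)f$ and $u_e=a(x,\La_j)f_e$. The spectrum of $f_e$ meets $O(\Theta^2)$ of the intervals $I$ above. Hence \eqref{eq:BV} gives $\|u_e\|_2\lesssim\Theta\|f_e\|_2$. With $a_k(x)=a(x,2^{-j}\sqrt{\lambda_k})$ we have, in the sense of distributions,
$$(\LL-\rho_e^2)u_e=\sum_ka_k\PP_k(\LL-\rho_e^2)f_e-\sum_k\nabla a_k\cdot\nabla\PP_kf_e-\operatorname{div}\sum_k(\nabla a_k)\PP_kf_e.$$
Use \eqref{eq:BV} again, together with $\|\nabla v\|_2\le\|\sqrt\LL v\|_2$. The first two sums have $L^2$ norm $O(\rho_ew\Theta\|f_e\|_2)$, and the sum under the divergence has norm $O(w\Theta\|f_e\|_2)$. On $L^2$, the operators $(\sqrt\LL+\rho_e)^{-1}$ and $(\sqrt\LL+\rho_e)^{-1}\operatorname{div}$ have norms at most $1/\rho_e$ and $1$. Therefore
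$$\big\|(1+w^{-1}|\sqrt\LL-\rho_e|)u_e\big\|_2\lesssim\Theta\|f_e\|_2.$$
Since $\sum_e(1+|s-\rho_e|/w)^{-2}\lesssim1$ uniformly in $s$, the Cauchy--Schwarz inequality in each eigenspace yields $\|\sum_eu_e\|_2^2\lesssim\Theta^2\sum_e\|f_e\|_2^2$. The local bounds follow as in Lemma~\ref{lem:W}.
\end{proof}

The next lemma, proved in Appendix~\ref{app:vv}, combines different frequencies. It is in the spirit of a theorem of Pramanik, Rogers and Seeger \cite{PRS}.

\begin{Lemma}\label{lem:vv}
Let $r<p<\infty$, $r<q\le\infty$ and $\ell\ge1$. Suppose that the sublinear operators $S_j$, $j\ge0$, have local bound $\mathsf C$ in both $L^p$ and $L^q$. Then, with $C$ independent of $\ell$,
$$\|\{\ip{S_jv_j}_j\}\|_{L^p(\ell^q)}\lesssim\ell^C\,\mathsf C\,\|\{[v_j]_j\}\|_{L^p(\ell^q)}.$$
\end{Lemma}

For $\ell^q(L^p)$, the corresponding estimate follows at once from the local bound in $L^p$.

\section{Hermite pseudo-multipliers}\label{sec:main}

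We first define the classes of symbols and decompose the operators. We then state the main theorems and prove the boundedness assertions.

\subsection{Classes of symbols and decomposition of the operators}\label{sec:decomp}

\begin{Definition}\label{def:class}
Let $m\in\RR$, $0\le\delta\le1$ and $K,N\in\NN$. A symbol $\sigma$ that is $C^N$ in $x$ belongs to $\SM^{m,K,N}_{1,\delta}$ if, for some $0\le\varkappa<1$, it satisfies \eqref{eq:symbol} with $g(x,k)=1$ for $|x|^2<16k$ and $g(x,k)=\ee^{\varkappa\vartheta|x|^2}$ otherwise. It belongs to $S^{m,K,N}_{1,\delta}$ if it satisfies \eqref{eq:symbol} with $g\equiv1$.
\end{Definition}

Every growth function allowed in \cite{LN} is dominated by one of these. The class considered there thus lies between our two classes, and both halves of our theorems apply to it.

\begin{Lemma}\label{lem:high}
Let $V$ be $j$-tempered, and let $u\in C^N$ satisfy $|Du|\le2^{jd}V$ for all monomials of degree $d\le N$. Then $|\vp(\La_i)u|\lesssim2^{(j-i)N}V$ for $i\ge j$. Moreover, $\|\{2^{i\alpha}\vp(\La_i)u\}_{i\ge j}\|_X\lesssim2^{j\alpha}\|V\|_p$ provided that
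\begin{equation}\label{eq:upper}
\alpha<N,\qquad\text{or}\qquad\alpha=N\ \text{ and }\ \begin{cases}q\ge2&\text{if }A=F,\\q\ge\max\{p,2\}&\text{if }A=B.\end{cases}
\end{equation}
\end{Lemma}
\begin{proof}
Write $\vp(\La_i)=4^{-iN}\psi(\La_i)\LL^N$. The operator $\LL^N$ is a linear combination of products $D'D$ of monomials of degree at most $N$. Moving $D'$ onto the kernel, we get $|\vp(\La_i)u|\lesssim2^{-iN}\sum_D\Omega_i(Du)\lesssim2^{(j-i)N}V$.

This implies the second assertion unless $\alpha=N$ and $p<\infty$. In that case, by Minkowski's inequality, it suffices to treat $X=L^p(\ell^2)$. Let $t=\max\{p,2\}$ and $P\in\DD_j$. Let $\chi_P$ be a cutoff adapted to $3P$ and equal to $1$ on $2P$. We have $F^{t,2}_0=L^t$, and $\|\LL^{N/2}v\|_t\lesssim\sum_D\|Dv\|_t$, the sum being over degrees at most $N$, by \cite[Theorem 4]{BoT}. Hence
$$\Big\|\Big(\sum_i|2^{iN}\vp(\La_i)(\chi_Pu)|^2\Big)^{1/2}\Big\|_t\lesssim2^{jN}|P|^{1/t}\inf_PV.$$
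For $(1-\chi_P)u$, the pointwise estimate holds on $P$ with an extra factor $2^{j-i}$, by the decay of the kernel. Apply H\"older's inequality on $P$ and sum over $P$.
\end{proof}

Multiplying $\sigma$ by $\max\{k,1\}^{-m/2}$, we may assume from now on that $m=0$. We abbreviate $\|\cdot\|_{A^{p,q}_\alpha}$ to $\|\cdot\|$. Fix $\sigma\in\SM^{0,K,N}_{1,\delta}$ and $f\in A^{p,q}_\alpha$, and assume \eqref{eq:upper}.

We first remove the growth. Let $\chi_0$ be smooth, equal to $1$ on $[0,8]$ and to $0$ on $[12,\infty)$. Let $u$ be the image of $f$ under the operator with symbol $\sigma(x,k)(1-\chi_0(\frac{|x|^2}{k+1}))$. Only indices with $8\lambda_k\le|x|^2$ contribute to $u(x)$, and $\|\PP_kf\|_2\lesssim\lambda_k^C\|f\|$. By \eqref{eq:Q} and the recurrence relations for Hermite functions, $|Du(x)|\lesssim\ee^{-\ve|x|^2}\|f\|$ for monomials of degree at most $N$. So $\|u\|\lesssim\|f\|$, by Lemma~\ref{lem:high} with $j=0$. We may therefore assume that $\sigma\in S^{0,K,N}_{1,\delta}$ and that $\sigma$ is supported in $|x|^2\le12(k+1)$.

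Next we pass to a continuous variable. Choose $\Psi$ with $\widehat\Psi\in C_c^\infty((-2\pi,2\pi))$ and $\sum_{l\in\mathbb Z}\widehat\Psi(\cdot+2\pi l)=1$. Then $\Psi(0)=1$ and $\Psi$ vanishes at the other integers. Moreover, $\Psi^{(\kappa)}$ is the $\kappa$th difference of a Schwartz function, because $\ii z/(\ee^{\ii z}-1)$ is smooth on $(-2\pi,2\pi)$. Let $\wt\vp$ be smooth, even, supported in $\frac14\le|s|\le4$ and equal to $1$ on $[\frac12,2]$. Put
$$a_j(x,s)=\wt\vp(s)\sum_{k\ge1}\sigma(x,k)\vp(2^{-j}\sqrt k)\Psi(4^js^2-k),\qquad f_j=\wt\vp(\La_j)f,\qquad u_j=a_j(x,\La_j)f_j.$$
Then $T_\sigma f=\sum_{j\ge0}u_j$ for $f\in\sz$, and this series will define $T_\sigma f$ in general. We write $f_j^*=[f_j]_j$, so that $\|\{2^{j\alpha}f_j^*\}\|_X\lesssim\|f\|$ by \eqref{eq:Peetre}.

Let $\BB_j$ consist of the even functions $b$ supported in $\frac14\le|s|\le4$ with $|b^{(\kappa)}|\le1$ for $\kappa\le K$ and $|b^{(K+1)}|\le4^j$. Summation by parts gives
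\begin{equation}\label{eq:aj}
\partial_x^\nu a_j(x,\cdot)\in C2^{j\delta|\nu|}\BB_j,\qquad|\nu|\le N.
\end{equation}
An even dyadic partition of unity, applied to $\widehat b$, splits each $b\in\BB_j$ as
\begin{equation}\label{eq:bl}
b=\sum_{\ell\ge1}b_\ell,\qquad b_\ell\in Cc_{j,\ell}\WW_\ell,\qquad c_{j,\ell}=2^{-\ell K}(1+2^{\ell-2j})^{-1}.
\end{equation}
Accordingly $u_j=\sum_\ell u_{j,\ell}$. Define
$$G_j=\sup_{b\in\BB_j}|b(\La_j)f_j|,\qquad V_j=\RM_jG_j,\qquad U_j=\RM_ju_j+2^{-(1-\delta)j}V_j.$$
By Lemma~\ref{lem:Peetre} and \eqref{eq:bl}, we have $|u_j|\lesssim G_j\lesssim V_j$ and $G_j\lesssim\sum_\ell c_{j,\ell}W_{j,\ell}f_j$.

\begin{Lemma}\label{lem:point}
We can write $u_j=u_j^\flat+u_j^\sharp$, where $|Du_j^\flat|\lesssim2^{jd}U_j$ for monomials of any degree $d$, and $|Du_j^\sharp|\lesssim2^{jd-j\eta}V_j$ for $d\le N$. Moreover, for every $M$,
\begin{equation}\label{eq:low}
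|\vp(\La_i)u_j|\lesssim2^{-(j-i)M}\Omega_iU_j+2^{-j\eta}\Omega_iG_j,\qquad i\le j.
\end{equation}
\end{Lemma}
\begin{proof}
Freeze $x$ and let $v_x$ be the result of applying the multiplier $a_j(x,\cdot)$ to $f_j$. By \eqref{eq:aj}, $|v_x(y)-u_j(y)|\lesssim2^{j\delta}|x-y|G_j(y)$. Lemma~\ref{lem:Peetre} with $L'=n+2$ gives
\begin{equation}\label{eq:frozen}
|(D\psi(\La_j)v_x)(x)|\lesssim2^{jd}U_j(x),\qquad|Db(\La_j)f_j|\lesssim2^{jd}V_j\quad(b\in\BB_j).
\end{equation}
Let $a_j^\flat$ be the convolution of $a_j$ in $x$ with a compactly supported mollifier at scale $2^{-j}$ whose moments of orders $1,\dots,N$ vanish. Let $a_j^\sharp=a_j-a_j^\flat$. By Taylor's formula,
$$\partial_x^\nu a_j^\sharp\in C2^{j|\nu|-j\eta}\BB_j\quad(|\nu|\le N),\qquad\partial_x^\nu a_j^\flat\in C2^{j|\nu|-j(1-\delta)\min\{|\nu|,N\}}\BB_j\quad(\text{all }\nu).$$
Let $u_j^\flat$ and $u_j^\sharp$ be the corresponding functions. Their estimates follow from Leibniz' rule and \eqref{eq:frozen}. In the term where no derivative falls on $a_j^\flat$, write $a_j^\flat=a_j-a_j^\sharp$.

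For \eqref{eq:low}, note first that $|u_j^\sharp|\lesssim2^{-j\eta}G_j$. In $\vp(\La_i)u_j^\flat$ write $\PP_kf_j=\lambda_k^{-M'}\LL^{M'}\PP_kf_j$ and integrate by parts. This gives a finite sum of terms
$$C4^{-jM'}\int D_y\vp(\La_i)(x,y)\,\big((\partial^\nu_ya_j^\flat)(y,\La_j)\La_j^{-2M'}f_j\big)(y)\,dy,$$
where $D$ has degree at most $2M'-|\nu|$. If $|\nu|\ge N$, the term is $O(2^{-j\eta}\Omega_iG_j)$. If $|\nu|<N$, it is $O(2^{-(j-i)(2M'-N)}\Omega_iU_j)$, by \eqref{eq:frozen}. Take $M'$ large.
\end{proof}

\subsection{The exact range of boundedness}
In the following theorems, $m,\alpha\in\RR$, $K,N\in\NN$ and $0<p,q\le\infty$, with $p<\infty$ if $A=F$. We consider two statements.
\begin{enumerate}[(I)]
\item For every $\sigma\in\SM^{m,K,N}_{1,\delta}$, $T_\sigma$ extends to a bounded operator from $A^{p,q}_{\alpha+m}$ to $A^{p,q}_\alpha$.
\item For every $\sigma\in S^{m,K,N}_{1,\delta}$ there is $C_\sigma$ such that $\|T_\sigma f\|_{A^{p,q}_\alpha}\le C_\sigma\|f\|_{A^{p,q}_{\alpha+m}}$ for all finite linear combinations $f$ of Hermite functions.
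\end{enumerate}

\begin{Theorem}[The case $\delta=1$]\label{th:one}
Let $\delta=1$. Each of \textup{(I)} and \textup{(II)} holds if and only if
\begin{enumerate}[\upshape(a)]
\item $K>\max\{\gamma_t+\frac12,-\gamma_t\}$ for $t=p$, and also for $t=q$ if $A=F$; and
\item $n_{p,q}-n<\alpha<N$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[The case $\delta<1$]\label{th:less}
Let $0\le\delta<1$, $\eta=(1-\delta)N$ and $\beta=\max\{\tau_p,\gamma_p+\frac12-K\}$. Each of \textup{(I)} and \textup{(II)} holds if and only if the following three conditions are satisfied.
\begin{enumerate}[\upshape(a)]
\item $K\ge\gamma_p+\frac{1+\delta}4$ and $K>-\gamma_p$; if $A=F$, also $K>|\gamma_q|$.
\item Either $\alpha<N$, or $\alpha=N$ with $q\ge2$ if $A=F$ and $q\ge\max\{p,2\}$ if $A=B$.
\item Either $\alpha>\beta-\eta$, or $\alpha=\beta-\eta$ and
\begin{itemize}
\item if $A=F$: $K>\frac{n+1}2$, and $p<1$ or $q\le1$;
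\item if $A=B$ and $p>1$: $q\le1$;
\item if $A=B$ and $p\le1$: $q\le1$, $K>\frac{n+1}2$ and $2n(\frac1p-\frac1q)\le\eta$.
\end{itemize}
\end{enumerate}
\end{Theorem}

Clearly (I) implies (II). Here we show that the conditions imply (I). That (II) implies the conditions is shown in Section~\ref{sec:ex}.

\begin{proof}[Proof of sufficiency in Theorems~\ref{th:one} and~\ref{th:less}]
We use the notation of Section~\ref{sec:decomp} and put $\theta=\mu(p)-K$. By \eqref{eq:mu} and (a), $\theta<0$ if $\delta=1$ or $p\ge2$, and $\theta\le\frac{1-\delta}4$ in all cases. Lemma~\ref{lem:W} bounds $\|c_{j,\ell}W_{j,\ell}f_j\|_p$ by $C2^{\ell\theta}(1+2^{\ell-2j})^{-1/2}\|f_j^*\|_p$. Hence
\begin{equation}\label{eq:Gp}
\|V_j\|_p\lesssim\|G_j\|_p\lesssim2^{(1-\delta)j/2}\|f_j^*\|_p.
\end{equation}

\underline{Step 1: reduction to two estimates.} Put $E_i=\sum_{j\ge i}2^{-j\eta}\Omega_iG_j$. We will prove
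\begin{align}
\|\{2^{j\alpha}U_j\}\|_X&\lesssim\|f\|,\label{eq:A}\\
\|\{2^{i\alpha}E_i\}\|_X&\lesssim\|f\|.\label{eq:B}
\end{align}
By Lemma~\ref{lem:point}, \eqref{eq:OmegaV}, and Lemma~\ref{lem:high} with $N+1$ in place of $N$, we have for every $M$
$$\sum_j|\vp(\La_i)u_j|\lesssim\sum_{j<i}2^{(j-i)(N+1)}U_j+\sum_{j<i}|\vp(\La_i)u_j^\sharp|+\sum_{j\ge i}2^{(i-j)M}\MM_rU_j+E_i.$$
Multiply by $2^{i\alpha}$ and take the quasi-norm of $X$. The first and third sums are controlled by \eqref{eq:A}. So is the second if $\alpha<N$, since its terms are $O(2^{(j-i)N}U_j)$. If $\alpha=N$, then $\delta<1$, and by Lemma~\ref{lem:high} and \eqref{eq:Gp} the contribution of $u_j^\sharp$ is $O(2^{-j\eta/2}\|f\|)$, which is summable.

Thus all finite subsums of $\sum_ju_j$ have quasi-norm $O(\|f\|)$. The series therefore converges in $\sz'$, and its sum obeys the same bound.

\underline{Step 2: proof of \eqref{eq:A}.} Lemmas~\ref{lem:W} and~\ref{lem:vv}, summed over $\ell$, give
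\begin{equation}\label{eq:V}
\|\{2^{j\alpha}V_j\}\|_X\lesssim\|f\|\qquad\text{if }K>\mu(p)\text{ and, when }A=F,\ K>\mu(q).
\end{equation}
For $\delta=1$ this proves \eqref{eq:A}, because $U_j\lesssim V_j$.

Let $\delta<1$. By \eqref{eq:Gp} it suffices to estimate $\{2^{j\alpha}\ip{u_j}_j\}$. If $\ell\le(1-\delta)j$, the operator that gives $u_{j,\ell}$ has local bound $2^{-\ve\ell}$ in $L^p$, and also in $L^q$ if $A=F$. This follows from (a), with Lemma~\ref{lem:AO} for exponents below $2$ and Lemma~\ref{lem:W} for the others. These terms are therefore handled by Lemma~\ref{lem:vv}.

Now let $\ell>(1-\delta)j$. If $p\ge2$, then $\|u_{j,\ell}\|_p\lesssim2^{\ell\theta}\|f_j^*\|_p$, and we can sum in both $j$ and $\ell$. If $p<2$, write $\ell=2j+h$. Since $K\ge\gamma_p+\frac{1+\delta}4$,
$$c_{j,\ell}2^{(\ell-(1-\delta)j)/2}\le2^{-\ell\gamma_p}2^{h(1-\delta)/4}(1+2^h)^{-1}\lesssim2^{-\ell\gamma_p}2^{-\ve|h|}.$$
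By Lemma~\ref{lem:AO}, $\|u_{j,\ell}\|_p\lesssim2^{-\ve|h|}\|f_j^*\|_p$. This settles the case $A=B$. It also handles the terms with $\ell\le j$ when $A=F$, since $|h|\ge j$ for those terms.

For the remaining terms fix $h$, and put $v_j=2^{j\alpha}\ip{u_{j,2j+h}}_j$ for $j>-h$. For $Q\in\DD_{-j-h}$, Lemma~\ref{lem:AO} and \eqref{eq:fps} give
$$\|v_j\|_{L^2(Q)}\lesssim2^{-\ve|h|}2^{-(j+h)\gamma_p}z_{j,Q},\qquad z_{j,Q}=2^{j(\alpha-\gamma_p)}\|f_j^*\|_{L^2(3Q)}.$$
Splitting $3Q$ into unit cubes and using $p<2$ and \eqref{eq:Jaw}, we find $\sum_{j,Q}z_{j,Q}^p\lesssim\|f\|^p$. By the support condition on $\sigma$, $v_j=\sum_{-C\le d\le j}v_j\Ind_{Z_{j-d}}$. For fixed $d$ the sets $Z_{j-d}$ are disjoint, so H\"older's inequality on $Q\cap Z_{j-d}$ gives
$$\|\{v_j\Ind_{Z_{j-d}}\}_j\|_{L^p(\ell^q)}\lesssim2^{-\ve|h|}\min\{1,2^{-(d+h)\gamma_p}\}\|f\|.$$
Summation over $d\ge-C$ costs a power of $1+|h|$. We can then sum over $h$.

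\underline{Step 3: proof of \eqref{eq:B} away from the lower endpoint.} If $\delta=1$, choose $r$ so that $\tau_r<\alpha$. Then \eqref{eq:B} follows from \eqref{eq:OmegaV} and \eqref{eq:V}.

From now on $\delta<1$. Note that $\beta=\max\{\theta,\tau_p\}$. We claim that, for $i\le j$,
\begin{equation}\label{eq:OW}
\|\Omega_iW_{j,\ell}f_j\|_p\lesssim2^{\ell\mu(p)}2^{(j-i-\ell)_+\tau_p}(1+2^{\ell-2j})^{1/2}\|f_j^*\|_p.
\end{equation}
For $p\ge1$ this follows from Lemma~\ref{lem:W}, as $\Omega_i$ is bounded on $L^p$. For $p<1$ we have
\begin{equation}\label{eq:Omegap}
\|\Omega_ig\|_p\lesssim2^{-i\tau_p}\Big(\sum_{P\in\DD_i}w_P\Big(\int_P|g|\Big)^p\Big)^{1/p},\qquad w_P=(1+2^{-i}\operatorname{dist}(P,0))^{-n-1}.
\end{equation}
By Lemma~\ref{lem:W} and \eqref{eq:Nik}, for $Q\in\DD_{j-\ell}$,
$$\int_QW_{j,\ell}f_j\lesssim2^{\ell\mu(1)+j\tau_p}(1+2^{\ell-2j})^{1/2}\|f_j^*\|_{L^p(3Q)}.$$
If $\ell\le j-i$, use $(\int_P)^p\le\sum_{Q\subset P}(\int_Q)^p$. Otherwise use $\sum_{P\subset Q}(\int_P)^p\le(|Q|/|P|)^{1-p}(\int_Q)^p$. Since $\mu(p)=\mu(1)+\tau_p$, we obtain \eqref{eq:OW} in both cases.

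If $p<2$, H\"older's inequality also gives $\|\Omega_ig\|_p\lesssim2^{i\gamma_p}\|(1+2^{-i}|x|)^{-1}g\|_2$. By \eqref{eq:Wsmooth} and \eqref{eq:Nik}, we may then replace $2^{\ell\mu(p)}$ by $2^{(i+j)\mu(p)}$ in \eqref{eq:OW} when $\ell>i+j$.

For fixed $i$ we have $G_j\lesssim G_j'+G_j''$, where
$$G_j'=\sup_{b\in\BB_j}\Big|\sum_{\ell\le j-i}b_\ell(\La_j)f_j\Big|,\qquad G_j''=\sum_{\ell>j-i}c_{j,\ell}W_{j,\ell}f_j.$$
Summing the preceding bounds over $\ell$ gives $\|\Omega_iG_j''\|_p\lesssim(1+i)^C4^{i\theta_+}2^{(j-i)\theta}\|f_j^*\|_p$. It also gives $\|\Omega_iG_j'\|_p\lesssim2^{(j-i)\beta}\|f_j^*\|_p$ if $\theta\ne\tau_p$. Let $d_j=2^{j\alpha}\|f_j^*\|_p\lesssim\|f\|$. Since $2\theta_+\le\eta/2$, we arrive at
\begin{align}
2^{i\alpha-j\eta}\|\Omega_iG_j''\|_p&\lesssim2^{-i\eta/4}2^{-(j-i)(\alpha+\eta-\theta)}d_j,\label{eq:G2}\\
2^{i\alpha-j\eta}\|\Omega_iG_j'\|_p&\lesssim2^{-i\eta}2^{-(j-i)(\alpha+\eta-\beta)}d_j,\label{eq:G1}
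\end{align}
where \eqref{eq:G1} has an additional factor $(1+j-i)^C$ if $\theta=\tau_p$. This proves \eqref{eq:B} when $\alpha+\eta>\beta$.

\underline{Step 4: proof of \eqref{eq:B} when $\alpha+\eta=\beta$.}

\emph{Case 1: $p\ge1$ and $A=B$.} Here $q\le1$, so $\sum_jd_j\lesssim\|f\|$. Thus \eqref{eq:G2} and \eqref{eq:G1} suffice unless $\theta=0$. In that case $1<p<2$, and Lemma~\ref{lem:weak} shows that \eqref{eq:G1} holds without the additional factor.

\emph{Case 2: $p\ge1$ and $A=F$.} Here $q\le1$ and $K>\mu(1)\ge\mu(p)$, so $\alpha=-\eta<0$. By \eqref{eq:V} with $q=1$, we have $\|E_i\|_p\lesssim\|\sum_j2^{j\alpha}V_j\|_p\lesssim\|f\|$. This gives \eqref{eq:B}.

\emph{Case 3: $p<1$.} Here $K>\mu(1)$, so $\theta<\tau_p=\alpha+\eta$, and \eqref{eq:G2} is summable. Lemma~\ref{lem:W} gives $\int_PG_j'\lesssim\int_{3P}f_j^*$ for $P\in\DD_i$. By \eqref{eq:Omegap}, the functions $G_j'$ contribute to $2^{i\alpha}\|E_i\|_p$ at most a multiple of
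$$Y_i=2^{-i\eta}\Big(\sum_{P\in\DD_i}w_Pm_P^p\Big)^{1/p},\qquad m_P=\sum_{j\ge i}2^{j(\alpha-\tau_p)}\int_{3P}f_j^*.$$
If $A=F$ or $q\le p$, then \eqref{eq:Jaw} gives $\sum_Pm_P^p\lesssim\|\sup_j2^{j\alpha}f_j^*\|_p^p\lesssim\|f\|^p$, and we are done.

Finally let $A=B$ and $p<q\le1$. For $P'\in\DD_j$ put $z_{P'}=2^{j(\alpha-\tau_p)}\int_{P'}f_j^*$. Then $\sum_{P'\in\DD_j}z_{P'}^p=d_j^p$, so $\sum_{j,P'}z_{P'}^q\lesssim\|f\|^q$. Let $y_e$ be the sum of $z_{P'}^q$ over all $j\ge0$ and all $P'\in\DD_j$ within distance $3\sqrt n$ of $Z_e$. Then $\sum_ey_e\lesssim\|f\|^q$. There are $O(2^{(i+e)n})$ cubes $P\in\DD_i$ that meet $Z_e$, and the sum of $m_P^q$ over them is $O(y_e)$. H\"older's inequality gives
$$Y_i^q\lesssim2^{-i\eta q}\Big(\sum_e\frac{2^{(i+e)n(1-p/q)}}{2^{(n+1)(e-i)_+}}y_e^{p/q}\Big)^{q/p}\lesssim2^{iq(2n(1/p-1/q)-\eta)}\sum_e2^{-\ve|e-i|}y_e.$$
By (c), $\sum_iY_i^q\lesssim\|f\|^q$.
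\end{proof}

\section{Examples and applications}\label{sec:ex}

Sections~\ref{sec:alpha}--\ref{sec:end} complete the proofs of Theorems~\ref{th:one} and~\ref{th:less}. In them we assume (II), with $m=0$. By the closed graph theorem, as in \cite[Appendix D]{LN},
\begin{equation}\label{eq:unif}
\|T_\sigma f\|\lesssim\|\sigma\|_S\|f\|,
\end{equation}
where $\|\sigma\|_S$ is the best constant in \eqref{eq:symbol} with $g\equiv1$. Below, $o(1)$ denotes a function that tends to zero uniformly after multiplication by any polynomial. The notation $j_1\ll\dots\ll j_J$ means that $j_J$ tends to infinity first, then $j_{J-1}$, and so on.

\subsection{Test functions and the range of smoothness}\label{sec:alpha}

\begin{Lemma}\label{lem:plane}
Let $\chi\in\sz$, let $g$ be smooth and periodic, and let $b$ range over a bounded subset of $C_c^\infty((0,\infty))$. Then, as $j\to\infty$,
$$b(\La_j)[\chi\,g(2^j\cdot)]=\chi\cdot(b(|\nabla|)g)(2^j\cdot)+o(1).$$
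\end{Lemma}
\begin{proof}
By \eqref{eq:kernel} and approximation, we may take $g(y)=\ee^{\ii\xi\cdot y}$. Each application of $\La_j^2-|\xi|^2$ to $\chi\ee^{\ii2^j\xi\cdot x}$ gains a factor $2^{-j}$ and leaves the amplitude in a bounded subset of $\sz$. Expand $b(\sqrt{\,\cdot\,})$ at $|\xi|^2$ with a remainder of order $M$. The nonconstant terms of the Taylor polynomial contribute $o(1)$. The remainder contributes a function $v$ with $\|\LL^{M'}v\|_2\lesssim2^{j(2M'-M)}$. Any given weighted supremum norm is controlled by $\|\LL^{M'}v\|_2$ for large $M'$, and we take $M>2M'$.
\end{proof}

Mehler's formula gives $\PP_{2l}(x,0)=\pi^{-n/2}L_l^{(n/2-1)}(|x|^2)\ee^{-|x|^2/2}$ and $\PP_{2l+1}(x,0)=0$. Put $\Phi(x,\lambda)=\int_0^{|x|}\sqrt{\lambda-z^2}\,dz$. The Hilb and Plancherel--Rotach formulas for Laguerre polynomials \cite[\S8.22]{Sz} give, for large even $k$ and $\lambda_k^{-1/2}\le|x|\le\frac12\lambda_k^{1/2}$,
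\begin{equation}\label{eq:asymp}
\PP_k(x,0)=C_k|x|^{-\frac{n-1}2}\Big(1-\frac{|x|^2}{\lambda_k}\Big)^{-\frac14}\Big\{\cos\Phi(x,\lambda_k)+O\Big(\frac1{\sqrt{\lambda_k}|x|}\Big)\Big\},\qquad C_k\sim\lambda_k^{\frac{n-3}4}.
\end{equation}
Also $\|\PP_k(\cdot,0)\|_2^2=\PP_k(0,0)\lesssim\lambda_k^{n/2-1}$.

Fix $0\le\psi\in C_c^\infty((\frac14,8))$ equal to $1$ on $[\frac12,4]$, and $\wt\psi\in C_c^\infty((\frac18,16))$ equal to $1$ on $[\frac14,8]$. Fix a nonzero $0\le\chi\in C_c^\infty(\RR^n)$. From now on $j$ runs over large multiples of $10$, and sums over $j$ are finite. Put
$$\mathsf e_j=\psi(\La_j)[\chi\ee^{\ii2^jx_1}]=\chi\ee^{\ii2^jx_1}+o(1),\qquad\mathsf k_{j,y}=2^{-jn}\psi(\La_j)(\cdot,y).$$
By \eqref{eq:kernel}, their derivatives of order $d$ are $O(2^{jd})$, and
\begin{equation}\label{eq:norms}
\Big\|\sum c_j\mathsf e_j\Big\|\lesssim\|\{2^{j\alpha}c_j\}\|_{\ell^q},\qquad\Big\|\sum c_j\mathsf k_{j,0}\Big\|\lesssim\|\{2^{j(\alpha-n/p)}c_j\}\|_{\ell^{q_0}}.
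\end{equation}
Here $q_0=p$ if $A=F$, and $q_0=q$ if $A=B$. In the latter case the centres may be arbitrary. If $|\partial^\nu\zeta_j|\lesssim2^{j|\nu|}$ for $|\nu|\le N$, then $\|\sum_j2^{-j\eta}\zeta_j(x)\wt\psi(2^{-j}\sqrt k)\|_S\lesssim1$. Hence, for $f_j$ in the range of $\psi(\La_j)$,
\begin{equation}\label{eq:test}
\Big\|\sum2^{-j\eta}\zeta_jf_j\Big\|\lesssim\Big\|\sum f_j\Big\|.
\end{equation}

\underline{The upper bound for $\alpha$.} The symbol $u(x)h_0(x)^{-1}\Ind_{\{k=n\}}$ shows that $\|u\|\lesssim\|u\|_{C^N}$ for $u$ supported in $\operatorname{supp}\chi$. Taking $u=\chi\ee^{\ii2^jx_1}$ and using Lemma~\ref{lem:plane}, we get $\alpha\le N$. If $\alpha=N$, take
$$u=\sum_{\kappa=1}^J2^{-j_\kappa N}\chi_\kappa\cos(2^{j_\kappa}x_1-N\pi/2),\qquad j_1\ll\dots\ll j_J,$$
where the smooth function $\chi_\kappa$ may depend on $j_1,\dots,j_{\kappa-1}$. Then $\|u\|_{C^N}\lesssim1+\|\sum_\kappa\chi_\kappa\cos(2^{j_\kappa}x_1)\|_\infty$, while
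$$2^{j_\kappa N}\vp(\La_{j_\kappa})u=\chi_\kappa\cos(2^{j_\kappa}x_1-N\pi/2)+o(1).$$
First use the Riesz products $\chi_\kappa=\ii J^{-1/2}\chi\prod_{\kappa'<\kappa}(1+\ii J^{-1/2}\cos(2^{j_{\kappa'}}x_1))$. The sum $\sum_\kappa\chi_\kappa\cos(2^{j_\kappa}x_1)$ telescopes and is bounded, and $|\chi_\kappa|\ge J^{-1/2}\chi$. So $J^{1/q-1/2}\lesssim1$, that is, $q\ge2$. If $A=B$, bump functions $\chi_\kappa$ with disjoint supports of measure $\sim1/J$ also give $J^{1/q-1/p}\lesssim1$. This proves \eqref{eq:upper} for every $\delta$.

\underline{The lower bound for $\alpha$.} Use \eqref{eq:test} with $f_j=c_j\mathsf e_j$, $c_j\ge0$, and $\zeta_j=\overline{\mathsf e_j}$. Since $|\ip{u,h_0}|\lesssim\|u\|$, we get $\sum2^{-j\eta}c_j\lesssim\|\{2^{j\alpha}c_j\}\|_{\ell^q}$. Thus
\begin{equation}\label{eq:nec1}
\alpha+\eta\ge0,\qquad\text{and }q\le1\text{ if }\alpha+\eta=0.
\end{equation}
Next let $C_0$ be large and
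$$\sigma_j(x,k)=2^{-j\eta}\sum_{\ell=C_0}^j2^{-\ell K}\vp(2^{j-\ell}|x|)\,\wt\psi(2^{-j}\sqrt k)\cos\Phi(x,k).$$
In the $\ell$th term, $\partial_x$ costs a factor $2^j$ and $4^j\partial_k$ costs a factor $2^\ell$. So $\|\sum\sigma_j\|_S\lesssim1$. The average of $\cos^2\Phi$ over $|x|\sim2^{\ell-j}$ is bounded below. Hence \eqref{eq:asymp} gives
$$\ip{T_{\sigma_j}\mathsf k_{j,0},h_0}\gtrsim2^{-j(\eta+n)}\Gamma_j,\qquad\Gamma_j=\sum_{\ell=1}^j2^{\ell(\frac{n+1}2-K)}.$$
By \eqref{eq:norms} and duality, with $q_0'=\infty$ if $q_0\le1$,
\begin{equation}\label{eq:nec2}
\{2^{j(n/p-n-\alpha-\eta)}\Gamma_j\}\in\ell^{q_0'}.
\end{equation}
Together with \eqref{eq:nec1}, and with $\beta$ as in Theorem~\ref{th:less}, this shows that
\begin{equation}\label{eq:nec3}
\alpha+\eta\ge\beta,\qquad\text{and }q_0\le1\text{ if }\alpha+\eta=\beta>0.
\end{equation}

\underline{If $\delta=1$, then $0<\alpha<N$.} Suppose that $\alpha=0$, and let $u$ be a trigonometric polynomial. Apply \eqref{eq:test} with a single $j$, $f_j=\mathsf e_j$ and $\zeta_j=u\ee^{-\ii2^jx_1}/\|u\|_\infty$. Letting $j\to\infty$ gives $\|\chi u\|\lesssim\|u\|_\infty$. The Riesz product argument with $N=0$ then gives $q\ge2$, contradicting \eqref{eq:nec1}.

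Suppose that $\alpha=N$. Apply \eqref{eq:test} with $J$ values of $j$, $f_j=2^{-jN}\mathsf e_j$ and $\zeta_j=2^{(j-l)N}\ee^{\ii2^lx_1}\overline{\mathsf e_j}$. Letting $l\to\infty$ gives $J\lesssim J^{1/q}$, contradicting \eqref{eq:upper}.

\subsection{The number of differences}
We use a transplantation to the Laplacian in the spirit of \cite{KST}. The idea of obtaining conditions on $q$ from independent copies at many scales is familiar from \cite{CS}.

Let $g\in\sz$ have Fourier support in $\frac12\le|\xi|\le4$. Let $a(y,s)$ be smooth, supported in $1\le s\le2$, and either independent of $y$ or compactly supported. Let $\|a\|_*$ be the largest supremum norm of its derivatives of order at most $N$ in $y$ and at most $K$ in $s$. Put $v=a(y,|\nabla|)g$. A dot will indicate the classical homogeneous spaces.

\begin{Lemma}[Transplantation]\label{lem:trans}
\begin{enumerate}[\upshape(a)]
\item If $a$ is independent of $y$ or if $\delta=1$, then $\|v\|_{\dot A^{p,q}_\alpha}\lesssim\|a\|_*\|g\|_{\dot A^{p,q}_\alpha}$. If $A=F$, the same inequality also holds for $\dot B^{q,q}_\alpha$.
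\item If $A=F$, $q\le p$ and $\alpha=-\eta$, then $|\int v|\le C_g\|a\|_*$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $g_T$ and $a_T$ be the periodizations with a large integer period $T$, with $a_T=a$ if $a$ is independent of $y$. Let $v_T=a_T(y,|\nabla|)g_T$. For $j_1\ll\dots\ll j_J$ put
$$f=\sum_\kappa2^{-j_\kappa\alpha}\psi(\La_{j_\kappa})[\chi\,g_T(2^{j_\kappa}\cdot)],\qquad\sigma(x,k)=\sum_\kappa a_T(2^{j_\kappa}x,2^{-j_\kappa}\sqrt k).$$
In case (a), $\|\sigma\|_S\lesssim\|a\|_*$. Fix $E\ge4$. For $|e|\le E$, Lemma~\ref{lem:plane} gives
$$2^{j_\kappa\alpha}\vp(\La_{j_\kappa+e})T_\sigma f=\chi\cdot(\vp(2^{-e}|\nabla|)v_T)(2^{j_\kappa}\cdot)+o(1).$$
Indeed, the terms with $\kappa'\ne\kappa$ contribute nothing if $a$ is independent of $y$. If $\delta=1$, those with $\kappa'<\kappa$ are fixed Schwartz functions, and those with $\kappa'>\kappa$ tend to zero because $\alpha>0$. The same formula holds for $f$ and $g_T$, and it accounts for all nonzero blocks of $f$.

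Take $J=1$ in \eqref{eq:unif}. This gives the periodic version of the first inequality, restricted to $|e|\le E$. Letting $T\to\infty$ and then $E\to\infty$ proves that inequality.

Now let $A=F$. Put $Y_g=(\sum_{|e|\le E}|2^{e\alpha}\vp(2^{-e}|\nabla|)g_T|^q)^{1/q}$, and define $Y_v$ likewise. In the limit, the points $2^{j_\kappa}x$ become independent uniform random variables $y_\kappa$ on the torus. Hence
$$\mathbb E\,\|\{Y_v(y_\kappa)\}_\kappa\|_{\ell^q}^p\lesssim\|a\|_*^p\,\mathbb E\,\|\{Y_g(y_\kappa)\}_\kappa\|_{\ell^q}^p.$$
Divide by $J^{p/q}$ and let $J\to\infty$. By the law of large numbers, $\|Y_v\|_q\lesssim\|a\|_*\|Y_g\|_q$ on the torus. This holds for $q=\infty$ too, since the maxima tend to the suprema. Again let $T\to\infty$ and $E\to\infty$.

For (b), insert the factors $2^{-j_\kappa\eta}$ in $\sigma$, so that $\|\sigma\|_S\lesssim\|a\|_*$, and take $J=T^n$. Then $\ip{T_\sigma f,h_0}$ tends to $\ip{\chi,h_0}\int_{[0,T]^n}v_T$. By Rosenthal's inequality (see \eqref{eq:Ros}), the limit of $\|f\|$ is at most a multiple of $(J\,\mathbb EY_g^q)^{1/q}+(J\,\mathbb EY_g^p)^{1/p}$. This stays bounded as $T\to\infty$.
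\end{proof}

In the next two arguments $t=p$, or $t\in\{p,q\}$ if $A=F$.

\underline{The condition $K>|\gamma_t|$.} By Lemma~\ref{lem:trans}(a), $\|b(|\nabla|)g\|_t\lesssim\|b\|_{C^K}\|g\|_t$ for $b\in C_c^\infty((1,2))$. For $t<2$, it follows that the convolution kernel of $b(|\nabla|)$ has $L^t$ norm $O(\|b\|_{C^K})$. For $t>2$, duality gives the same conclusion in $L^{t'}$. As $\gamma_{t'}=-\gamma_t$, it suffices to consider $t<2$.

Take bump functions $b_1,\dots,b_J$ on disjoint subintervals of $(1,2)$ of length $\sim1/J$. Take smooth phases with $1\le\phi_\kappa'\le2$ and $\phi_\kappa''\sim J$ on $\operatorname{supp}b_\kappa$. For $R_1\ll\dots\ll R_J$, the function $b=\sum_\kappa R_\kappa^{-K}b_\kappa\ee^{\ii R_\kappa\phi_\kappa}$ has $\|b\|_{C^K}\lesssim1$. By stationary phase, the kernel of the $\kappa$th term has modulus $\gtrsim J^{-1/2}R_\kappa^{-K-n/2}$ on a subset of $\{|y|\sim R_\kappa\}$ of measure $\sim R_\kappa^n$. The other terms are negligible there. Hence $J^{-t/2}\sum_\kappa R_\kappa^{(\gamma_t-K)t}\lesssim1$. Since $t<2$ and $J$ is arbitrary, $K>\gamma_t$.

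\underline{The condition $K>\gamma_t+\frac12$ when $\delta=1$.} Let $\widehat g=1$ on $1\le|\xi|\le2$, and fix a nonzero $0\le b\in C_c^\infty((1,2))$. Put
$$a(y,s)=\zeta(y)|y|^{-K}b(s)\ee^{-\ii|y|s},\qquad\zeta(y)=\sum_{e=C_0}^{J}\vp(2^{-e}|y|).$$
Then $\|a\|_*\lesssim1$ uniformly in $J$. The asymptotics of the Fourier transform of surface measure on the sphere give
\begin{equation}\label{eq:sph}
v(y)=\zeta(y)|y|^{-K-\frac{n-1}2}\big(c+O(|y|^{-1})\big),\qquad c\ne0.
\end{equation}
Consequently $\vp(|\nabla|)(\ee^{\ii y_1}v)=\ee^{\ii y_1}v+O((1+|y|)^{-K-\frac{n+1}2})$. Apply Lemma~\ref{lem:trans}(a) to $\ee^{\ii y_1}a$ and let $J\to\infty$. We obtain $K+\frac{n-1}2>\frac nt$, as required.

\underline{The condition $K\ge\gamma_p+\frac{1+\delta}4$ when $\delta<1$.} We may assume $p<2$. Let $R=2^j$, $w=R^\delta$ and $\zeta(x)=\vp(4|x|/R)$. Divide the even $k$ with $R^2\le\lambda_k\le2R^2$ into $\sim R/w$ blocks $I$, each of $\sim Rw$ consecutive terms. Let $\lambda_I$ be one of the eigenvalues belonging to $I$. For $k\in I$ put
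$$a_k(x)=\zeta(x)\ee^{\ii\Phi(x,\lambda_I)-\ii\Phi(x,\lambda_k)},\qquad u_I=\sum_{k\in I}a_k\PP_k(\cdot,0).$$
Since $\partial_\lambda\Phi=\frac12\arcsin(|x|/\sqrt\lambda)$, we have $|\partial^\nu a_k|\lesssim w^{|\nu|}$. Given signs $\epsilon_I$, let $\sigma(x,\lambda_k)=R^{-2K}\epsilon_Ia_k(x)$ for $k\in I$, and let $\sigma$ vanish at all other integers. Then $\|\sigma\|_S\lesssim1$. For $f=R^n\mathsf k_{j,0}$ we have $T_\sigma f=R^{-2K}\sum_I\epsilon_Iu_I$.

By \eqref{eq:asymp}, $|u_I|\lesssim w$. Taking the real part of $\ee^{-\ii\Phi(x,\lambda_I)}u_I$, we also get
$$|u_I(x)|\gtrsim\frac{\zeta(x)}R\sum_{k\in I}\big(\cos^2\Phi(x,\lambda_k)-CR^{-2}\big).$$
So $\|u_I\|_1\gtrsim wR^n$, and hence $\|u_I\|_2\sim wR^{n/2}$. The function $(\sum_I|u_I|^2)^{1/2}$ is therefore comparable to $(Rw)^{1/2}$ on a set of measure $\sim R^n$. For random signs, Khintchine's inequality gives
$$\mathbb E\Big\|\sum\epsilon_Iu_I\Big\|_{L^p(|x|\le R)}^p\gtrsim R^n(Rw)^{p/2}.$$

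It remains to localize in frequency. Leibniz' rule and $\|\PP_k(\cdot,0)\|_2\lesssim R^{n/2-1}$ give $\|(\LL-\lambda_I)u_I\|_2\lesssim Rw\cdot wR^{n/2}$. Hence $\|(1-\psi(\La_j))u_I\|_2\lesssim(w/R)\|u_I\|_2$. Since $w/R\to0$, orthogonality of the signs and H\"older's inequality on $|x|\le R$ show that the last display also holds for $\psi(\La_j)\sum\epsilon_Iu_I$. For a suitable choice of signs, \eqref{eq:Peetre}, \eqref{eq:unif} and \eqref{eq:norms} now give
$$R^{\alpha-2K+\frac np+\frac{1+\delta}2}\lesssim\|T_\sigma f\|\lesssim R^{\alpha+n-\frac np}.$$
Letting $R\to\infty$ proves the claim. Condition (a) is now established in both theorems.

\subsection{The remaining endpoints}\label{sec:end}

\begin{proof}[End of the proof of Theorem~\ref{th:one}]
We know that $0<\alpha<N$. By \eqref{eq:sph} we can choose $a$ and $g$ with $\int v\ne0$. Then $|\vp(2^{-e}|\nabla|)v|\gtrsim2^{en}$ on $|y|\le c2^{-e}$ as $e\to-\infty$. If $A=F$, the finiteness of the two quasi-norms of $v$ in Lemma~\ref{lem:trans}(a) forces $\alpha>\frac np-n$ and $\alpha>\frac nq-n$. If $A=B$ and $q<\infty$, we get $\alpha>\frac np-n$ in the same way. If $A=B$ and $q=\infty$, this inequality follows from \eqref{eq:nec3}.
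\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:less}]
Conditions (a) and (b) have been proved, and so has $\alpha+\eta\ge\beta$. Suppose that $\alpha+\eta=\beta$.

If $p\le1$, then $2K>n$ by (a). So $K\ge\frac{n+1}2$ and $\beta=\frac np-n$. By \eqref{eq:nec2}, $\Gamma_j$ is bounded, which means that $K>\frac{n+1}2$.

Let $A=F$ and $p\ge1$. Then $\beta=0$, by the above if $p=1$ and by \eqref{eq:nec3} if $p>1$. So $q\le1$ by \eqref{eq:nec1}. Lemma~\ref{lem:trans}(b), applied to \eqref{eq:sph} with $J\to\infty$, gives $K>\frac{n+1}2$.

Let $A=B$. Then $q\le1$ by \eqref{eq:nec1} and \eqref{eq:nec3}. It remains to prove $2n(\frac1p-\frac1q)\le\eta$ when $p<q\le1$. Fix a large $i$. The function $\vp(\La_i)(y,y)$ has integral $\sim4^{in}$ and is $O(\omega_i(y,y))$. It is therefore $\gtrsim2^{in}$ on a set of measure $\gtrsim2^{in}$. In this set choose $J\sim4^{in}$ points $y_\kappa$ at mutual distances at least $C_02^{-i}$. For large $C_0$, \eqref{eq:kernel} shows that $|\sum_\kappa\vp(\La_i)(x,y_\kappa)|\gtrsim2^{in}$ within distance $c2^{-i}$ of each point. So the counting measure $\mathsf m$ on these points satisfies $\|\mathsf m\|\gtrsim2^{-i\eta}J^{1/p}$.

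On the other hand, for fixed $y$, the functions $2^{jn}\mathsf k_{j,y}^2$ tend to $c$ times the point mass at $y$, with $c>0$ independent of $y$. Indeed, they concentrate at $y$ by \eqref{eq:kernel}, and their integrals $2^{-jn}\psi^2(\La_j)(y,y)$ tend to $(2\pi)^{-n}\int\psi(|\xi|)^2d\xi$. This last fact is the local Weyl law, which follows from Mehler's formula and Karamata's theorem. Apply \eqref{eq:test} with $f_{j_\kappa}=2^{j_\kappa(n+\eta)}\mathsf k_{j_\kappa,y_\kappa}$ and $\zeta_{j_\kappa}=\mathsf k_{j_\kappa,y_\kappa}$. By \eqref{eq:norms} and the Fatou property, $\|\mathsf m\|\lesssim J^{1/q}$. Thus $4^{in(1/p-1/q)}\lesssim2^{i\eta}$, and we let $i\to\infty$.
\end{proof}

\subsection{Results for Lebesgue and Hardy spaces}
Recall that $F^{p,2}_0$ is $L^p$ for $1<p<\infty$, and is the Hermite local Hardy space $h^p(\LL)$ for $0<p\le1$.

\begin{Corollary}\label{cor:Lp}
Let $0\le\delta<1$ and $K,N\in\NN$.
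\begin{enumerate}[\upshape(a)]
\item Let $1<p<\infty$. All $T_\sigma$ with $\sigma\in\SM^{0,K,N}_{1,\delta}$ are bounded on $L^p(\RR^n)$ if and only if
$$K\ge n\Big(\frac1p-\frac12\Big)+\frac{1+\delta}4\qquad\text{and}\qquad K>n\Big(\frac12-\frac1p\Big).$$
\item Let $0<p\le1$. They are all bounded on $h^p(\LL)$ if and only if
$$K\ge n\Big(\frac1p-\frac12\Big)+\frac{1+\delta}4\qquad\text{and}\qquad(1-\delta)N\ge n\Big(\frac1p-1\Big),$$
where the second inequality must be strict if $K=\frac{n+1}2$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Apply Theorem~\ref{th:less} with $A=F$, $\alpha=0$ and $q=2$. Under its condition (a), we have $\beta\le\frac{1-\delta}4<\eta$ if $p>1$. If $p\le1$, we have $K\ge\frac{n+1}2$ and $\beta=\tau_p$.
\end{proof}

In particular, for $\delta<1$ every symbol in $\SM^{0,1,1}_{1,\delta}$ gives an operator bounded on $L^2$. Hence, for symbols that are $C^1$ in $x$, the assumption of $L^2$ boundedness in \cite[Theorems 1.3 and 1.4]{BT} follows from the other hypotheses there.

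\appendix

\section{Proof of Lemma~\ref{lem:vv}}\label{app:vv}

We use two classical devices from martingale theory, Rosenthal's inequality and Davis' decomposition; see \cite{Bu}. Assume $\mathsf C=1$. At the cost of a power of $\ell$, we restrict $j$ to one residue class modulo $\ell$, and we may assume that only finitely many $v_j$ are nonzero. Put
$$g_j=[v_j]_j,\qquad H_j=\|\{g_i\}_{i\le j}\|_{\ell^q},\qquad H=\sup_jH_j.$$

\underline{Case $q\le p$.} Let $s=p/q$ and $X_j=\ip{S_jv_j}_j^q$, and let $\mathbb E_j$ denote averaging over the cubes of $\DD_j$. Rosenthal's inequality for nonnegative adapted sequences states that
\begin{equation}\label{eq:Ros}
\Big\|\sum X_j\Big\|_s\lesssim\Big\|\sum\mathbb E_{j-\ell}X_j\Big\|_s+\Big(\sum\|X_j\|_s^s\Big)^{1/s}.
\end{equation}
(To prove it, integrate $(\sum X_j)^s\lesssim\sum_jX_j(\sum_{i<j}X_i)^{s-1}+\sum_jX_j^s$ and use H\"older's inequality.) By the local bound in $L^p$, the last term is $O(\|H\|_p^q)$. By the local bound in $L^q$, $\mathbb E_{j-\ell}X_j\lesssim\fint_{3Q}g_j^q$ on each $Q\in\DD_{j-\ell}$. Thus $\int\phi\sum\mathbb E_{j-\ell}X_j\lesssim\int H^q\MM\phi$ for $\phi\ge0$. By duality, the first term is $O(\|H\|_p^q)$ as well.

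\underline{Case $p<q$.} Let $v_j''$ be the restriction of $v_j$ to $\{g_j>2H_{j-\ell}\}$, and let $v_j'=v_j-v_j''$. Split $g_j=g_j'+g_j''$ in the same way. At each point the nonzero values of $g_j''$ grow geometrically, so $\sum(g_j'')^p\lesssim H^p$. The local bound in $L^p$ and the inclusion $\ell^p\subset\ell^q$ therefore handle the $v_j''$.

Put $Y_j=\ip{S_jv_j'}_j$. For $Q\in\DD_{j-\ell}$ we have $\sup_{3Q}H_{j-\ell}\lesssim\inf_Q\MM_rH$, because $H_{j-\ell}\le H$ is constant on the cubes of $\DD_{j-\ell}$. If $q=\infty$, this gives $Y_j\lesssim\MM_rH$, which suffices. If $q<\infty$, note that $H_j\lesssim H_{j-\ell}$ where $g_j'\ne0$. The local bound in $L^q$ then gives
$$\int(\MM_rH)^{p-q}\sum_jY_j^q\lesssim\int\sum_j(g_j')^qH_j^{p-q}\le\int\!\!\int_0^{H(x)^q}z^{p/q-1}\,dz\,dx\lesssim\|H\|_p^p.$$
H\"older's inequality and $\|\MM_rH\|_p\lesssim\|H\|_p$ finish the proof.\qed

\section{A weak type estimate}

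The following lemma was used in Step 4 of the proof of sufficiency, and we keep the notation of that proof. The argument follows Fefferman's treatment of the function $g_\lambda^*$ at the critical exponent \cite{F}.

\begin{Lemma}\label{lem:weak}
If $1<p<2$ and $K=\gamma_p+\frac12$, then $\|\Omega_iG_j'\|_p\lesssim\|f_j^*\|_p$ for $i\le j$.
\end{Lemma}
\begin{proof}
For $b\in\BB_j$, Plancherel's theorem gives $\sum_\ell4^{\ell K}\|\widehat{b_\ell}\|_2^2\lesssim1$. Hence $G_j'\lesssim\mathcal Gf_j$, where
$$(\mathcal Gv)^2=\sum_{\ell\le j-i}4^{-\ell K}\int_{|z|\le2^\ell}|\cos(z\La_j)v|^2\,dz.$$
The integral over $\RR^n$ of the $\ell$th term is $O(4^{-\ell\gamma_p}\|v\|_2^2)$, so $\mathcal G$ is bounded on $L^2$. We claim that $|\{\mathcal Gv>\rho\}|\lesssim\rho^{-p}\|[v]_j\|_p^p$ for $\rho>0$.

Let $Q$ run over the maximal dyadic cubes with $\fint_Q[v]_j^p>\rho^p$. Their side lengths are $2^{\ell_Q-j}$ with $\ell_Q\ge0$, and $\sum|Q|\le\rho^{-p}\|[v]_j\|_p^p$. Off these cubes $|v|\le\rho$, and this part of $v$ is handled by the $L^2$ bound. By \eqref{eq:Nik}, $\|v\Ind_Q\|_2^2\lesssim\rho^2|Q|4^{\ell_Q\gamma_p}$. Outside $\bigcup3Q$, the function $v\Ind_Q$ affects only the terms with $\ell\ge\ell_Q$. Therefore
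$$\int_{(\bigcup3Q)^c}\mathcal G\Big(\sum_Qv\Ind_Q\Big)^2\lesssim\sum_Q\sum_{\ell\ge\ell_Q}4^{(\ell_Q-\ell)\gamma_p}\rho^2|Q|\lesssim\rho^2\sum_Q|Q|,$$
which proves the claim.

On $P\in\DD_i$ we have $\mathcal Gf_j=\mathcal G(\Ind_{3P}f_j)$. Since $p>1$, Kolmogorov's inequality gives $\fint_PG_j'\lesssim(\fint_{3P}(f_j^*)^p)^{1/p}$. Finally, $\Omega_iG_j'\sim\Omega_i(\mathbb E_iG_j')$ and $\Omega_i$ is bounded on $L^p$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBSV} S. Bagchi, R. Basak, J. Singh and M. N. Vempati, \emph{On Schr\"odinger pseudo-multipliers and their commutators}, arXiv:2510.18219.
\bibitem{BG} S. Bagchi and R. Garg, \emph{On $L^2$-boundedness of pseudo-multipliers associated to the Grushin operator}, arXiv:2111.10098.
\bibitem{BT} S. Bagchi and S. Thangavelu, \emph{On Hermite pseudo-multipliers}, J. Funct. Anal. 268 (2015).
\bibitem{BR} B. Bongioanni and K. M. Rogers, \emph{Regularity of the Schr\"odinger equation for the harmonic oscillator}, Ark. Mat. 49 (2011).
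\bibitem{BoT} B. Bongioanni and J. L. Torrea, \emph{Sobolev spaces associated to the harmonic oscillator}, Proc. Indian Acad. Sci. Math. Sci. 116 (2006).
\bibitem{Bu} D. L. Burkholder, \emph{Distribution function inequalities for martingales}, Ann. Probab. 1 (1973).
\bibitem{CR} D. Cardona and M. Ruzhansky, \emph{H\"ormander condition for pseudo-multipliers associated to the harmonic oscillator}, arXiv:1810.01260.
\bibitem{CS} M. Christ and A. Seeger, \emph{Necessary conditions for vector-valued operator inequalities in harmonic analysis}, Proc. London Math. Soc. 93 (2006).
\bibitem{E} J. Epperson, \emph{Hermite multipliers and pseudo-multipliers}, Proc. Amer. Math. Soc. 124 (1996).
\bibitem{F} C. Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970).
\bibitem{KST} C. E. Kenig, R. J. Stanton and P. A. Tomas, \emph{Divergence of eigenfunction expansions}, J. Funct. Anal. 46 (1982).
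\bibitem{KT} H. Koch and D. Tataru, \emph{$L^p$ eigenfunction bounds for the Hermite operator}, Duke Math. J. 128 (2005).
\bibitem{Ly} F. K. Ly, \emph{On the $L^2$ boundedness of pseudo-multipliers for Hermite expansions}, arXiv:2203.09058.
\bibitem{LN} F. K. Ly and V. Naibo, \emph{Pseudo-multipliers and smooth molecules on Hermite Besov and Hermite Triebel--Lizorkin spaces}, arXiv:2002.00112.
\bibitem{M} J. Marschall, \emph{Nonregular pseudo-differential operators}, Z. Anal. Anwend. 15 (1996).
\bibitem{P} B. J. Park, \emph{Sharp estimates for pseudo-differential operators of type $(1,1)$ on Triebel--Lizorkin and Besov spaces}, arXiv:1710.00476.
\bibitem{PX} P. Petrushev and Y. Xu, \emph{Decomposition of spaces of distributions induced by Hermite expansions}, J. Fourier Anal. Appl. 14 (2008).
\bibitem{PRS} M. Pramanik, K. M. Rogers and A. Seeger, \emph{A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators}, Studia Math. 202 (2011).
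\bibitem{Si} A. Sikora, \emph{Riesz transform, Gaussian bounds and the method of wave equation}, Math. Z. 247 (2004).
\bibitem{Sz} G. Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem{T} S. Thangavelu, \emph{Lectures on Hermite and Laguerre expansions}, Princeton Univ. Press, 1993.
\bibitem{V} J. Vyb\'iral, \emph{A new proof of the Jawerth--Franke embedding}, Rev. Mat. Complut. 21 (2008).
\end{thebibliography}

\end{document}
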